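\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Linearized Fields without Shielding]{Global Linearized Fields for Causal Variational Principles: Rigidity and Existence without Shielding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Example}[Def]{Example}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\J}{\mathfrak{J}}
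\newcommand{\s}{\mathfrak{s}}
\renewcommand{\u}{\mathfrak{u}}
\renewcommand{\v}{\mathfrak{v}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tmin}{{t_{\min}}}
\newcommand{\tmax}{{t_{\max}}}
\newcommand{\bitem}{\begin{itemize}[leftmargin=2.5em]}
\newcommand{\eitem}{\end{itemize}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Global solutions of the linearized field equations for causal variational principles are constructed without shielding conditions. In compactly hyperbolic space-times we characterize solvability for all inhomogeneities, and we give a smooth example in which it fails. We prove that the known hyperbolicity conditions are rigid: for Lagrangians of Hilbert-Schmidt type, the test jets supported in a compact set form a finite-dimensional space. It follows that shielding is superfluous if the test jets can be cut off or if space-time is future localizable. For test spaces of finite bandwidth we remove the hyperbolicity conditions as well, characterize the existence of causal Green's operators, and extend the exact sequence to timelike compact inhomogeneities.
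\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the global solvability of the linearized field equations of a causal variational principle. Such a principle generalizes the causal action principle of the theory of causal fermion systems (see~\cite{cfs, jet}). It determines a measure~$\rho$, whose support~$M$ is space-time. Perturbations of~$\rho$ are described by jets, and to first order they obey an equation
\[ \Delta \v = \w \]
with a nonlocal integral operator~$\Delta$. This equation is understood weakly, by testing with a space~$\J$ of compactly supported jets which need not be dense.

The existence theory goes back to Dappiaggi and Finster~\cite{DF}. They adapted the energy method of~\cite{friedrichs} to {\em lens-shaped regions}, in which a {\em hyperbolicity condition} holds. Their global result~\cite[Theorem~4.9]{DF} provides a retarded solution for every compactly supported~$\w$ under three assumptions: the Lagrangian has finite range, space-time is exhausted by lens-shaped regions ({\em compact hyperbolicity}), and a {\em shielding condition} holds. The last assumption asks for the convergence of a series which controls how the local solutions change from one region to the next. Inhomogeneities of non-compact support must also obey a growth restriction~\cite[Corollary~5.2]{DF}.

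In~\cite{DFO} the exhaustion is replaced by a global foliation, and shielding conditions are kept. Finster and Kraus~\cite{FK} avoid both exhaustions and shielding by gluing local solutions. For this they need that the error terms can be pushed to future infinity, and they modify the test space. All three papers rest on the same hyperbolicity condition. The elliptic methods in~\cite{FL} do without it, but they are not designed to produce retarded solutions.

One would like to delete the shielding condition from~\cite[Theorem~4.9]{DF} altogether. We show that this is impossible. There is a smooth Lagrangian with a compactly hyperbolic minimizer for which a smooth, compactly supported~$\w$ admits no global weak solution (Theorem~\ref{thmcounter}). A compactly hyperbolic space-time admits solutions for all~$\w$ precisely if it satisfies a convexity condition for supports (Theorem~\ref{thmconvex}).

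Our main existence result (Theorem~\ref{thmmain}) shows that the counterexample is due to a lack of localization. Suppose that the mixed second derivatives of the Lagrangian are locally square integrable. Suppose also that either the test jets can be cut off, or space-time is future localizable (which is part of the definition of global hyperbolicity in~\cite{DF}). Then every locally square integrable~$\w$ has a global weak solution, with no shielding, no growth restriction and no change of the test space. In the first case, no causality condition is needed either. For nested exhaustions, as used in~\cite{DF}, the full conclusion of~\cite[Theorem~4.9]{DF} holds.

The reason is a rigidity property of the hyperbolicity condition (Theorem~\ref{thmrigid}). For the above Lagrangians, only finitely many independent test jets fit into a compact set. In a discrete compactly hyperbolic space-time there are no non-zero test jets at all. Thus the energy method gives no information in discrete space-times, which are among the situations it was intended for.

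We therefore also develop a theory with no hyperbolicity condition. It applies to test spaces of {\em finite bandwidth}, meaning that their restriction to every compact set is finite-dimensional. This includes every test space in a discrete space-time. We prove that a retarded Green's operator exists exactly if the test jets satisfy the support property
\[ \supp \u \subset J^\wedge(\supp \Delta \u) \:, \]
where~$J^\wedge$ denotes the causal past (Theorem~\ref{thmgreen}). We derive an exact sequence for timelike compact inhomogeneities (Theorem~\ref{thmexact}), which answers in this setting a question left open in~\cite[Remark~5.8]{DF}. The support property holds in every periodic space-time without compactly supported zero modes (Theorem~\ref{thmperiodic}). In every static space-time, such zero modes are the only obstruction to the existence of retarded solutions (Theorem~\ref{thmstatic}).

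Several of our tools are classical. Convexity for supports is due to Malgrange~\cite{malgrange}. Lemma~\ref{lemmarep} is a variant of Eidelheit's theorem~\cite{eidelheit}, which was applied to operators on graphs in~\cite{kalmes, KS}. A Mittag-Leffler argument like that in the proof of Theorem~\ref{thmmain} appears in~\cite{CCD}. Formal Laurent series are a known way to obtain Green's functions on lattices~\cite{zeilberger}, and the exact sequences are modeled on those in~\cite{baer}.

The paper is organized as follows. Section~\ref{secprelim} fixes the setting. The rigidity results are proved in Section~\ref{secrigid}. Section~\ref{secglobal} treats global solutions and the counterexample, and Section~\ref{secgreen} treats Green's operators. In Section~\ref{secoutlook} we discuss what remains open.

\section{Preliminaries} \label{secprelim}
\subsection{Causal Variational Principles and Jets}
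We work in the setting of~\cite[Section~2]{DF}. Let~$\F$ be a smooth manifold and~$\L : \F \times \F \to \R^+_0$ a symmetric, lower semi-continuous Lagrangian. A locally finite measure~$\rho$ is a {\em minimizer} if the action~$\iint \L \,d\rho\, d\rho$ does not decrease when we add to~$\rho$ a finite signed measure of total mass zero (keeping the sum positive). We set
\[ M := \supp \rho \:, \qquad \ell(x) := \int_M \L(x,y)\, d\rho(y) - \s \]
with a parameter~$\s>0$. A {\em jet}~$\u=(a,u)$ consists of a function and a vector field along~$M$. It acts by~$\nabla_\u := a + D_u$. The subscripts~$1$ and~$2$ indicate the argument of~$\L$ on which a derivative acts, and the jets themselves are not differentiated.

We assume that~$\rho$ is {\em critical}, i.e.\ that~$\nabla_\u \ell|_M=0$ for all~$\u$ in a surface layer regular space~$\J^{\rm test}$ of smooth jets (see~\cite[Definition~2.2]{DF}). We fix any linear space~$\J \subset \J^{\rm test}$ of compactly supported jets and call its elements {\em test jets}. In~\cite{DF} this space is denoted by~$\J^{\rm vary}_0$.

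The values of the jets in~$\J^{\rm test}$ at~$x$ form a finite-dimensional space. It carries a scalar product~$\la .,. \ra_x$, obtained from a measurable Riemannian metric for which these jets are locally bounded. Integrating with respect to~$\rho$ gives the pairing~$\la .,. \ra$ between the space~$L^2_0$ of compactly supported square integrable jets and the Fr\'echet space~$L^2_\loc$. We write~$\|.\|_A$ for the $L^2$-norm over~$A \subset M$, and~$L^2(A)$ for the square integrable jets which vanish outside~$A$. By~$\J^\perp$ we denote the annihilator of~$\J$ in~$L^2_\loc$.

\subsection{The Linearized Field Equations}
We make two standing assumptions. The first is the finite range assumption, in the form used in~\cite{DFO, FK}. The second is a quantitative version of surface layer regularity.
\bitem
\item[(A1)] There is a closed symmetric neighborhood~$\Rel \subset M \times M$ of the diagonal outside which~$\L$ and its first and second jet derivatives vanish. Moreover, the set
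\[ N(A) := \{ y \:|\: (x,y) \in \Rel \text{ for some } x \in A \} \]
is compact whenever~$A$ is.
\item[(A2)] The derivatives~$\nabla_1 \nabla_1 \L(x,y)$ and~$\nabla_1 \nabla_2 \L(x,y)$ are measurable bilinear forms in the values of the jets. The $y$-integrals of their norms are locally bounded in~$x$.
\eitem
The linearized field operator is~$\Delta = h + \K$, where
\[ \la \u, h \v \ra_x := \nabla_\u \nabla_\v \ell(x) \:, \qquad
\la \u, \K \v \ra_x := \int_M \nabla_{1,\u} \nabla_{2,\v} \L(x,y)\, d\rho(y) \:. \]
Here~$h$ is a locally bounded multiplication operator. By Schur's test, $\|\Delta \v\|_K \leq c_K \|\v\|_{N(K)}$ for compact~$K$. Moreover, $\Delta$ maps~$L^2_0$ to itself and is symmetric with respect to the above pairing. A jet~$\v \in L^2_\loc$ is a {\em global weak solution} for the inhomogeneity~$\w \in L^2_\loc$ if
\beq \label{weak}
\la \Delta \u, \v \ra = \la \u, \w \ra \qquad \text{for all } \u \in \J \:.
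\eeq

\begin{Def}
The Lagrangian is of {\bf Hilbert-Schmidt type} if the norm of~$\nabla_1 \nabla_2 \L$ is locally square integrable on~$M \times M$.
\end{Def} \noindent
In this case~$\chi_K \K$ is a compact operator on~$L^2(M)$ for every compact~$K$. The condition holds in particular if~$\L$ is of class~$C^2$ and the metric is continuous. It is assumed only where stated.

\subsection{Lens-Shaped Regions and Exhaustions} \label{seclens}
Let~$U \subset M$ be open and relatively compact, and let~$I=[\tmin, \tmax]$. A {\em local foliation} is a smooth function~$\eta : I \times U \to [0,1]$ with the following properties. The function~$\theta_t := \partial_t \eta_t$ is non-negative, and~$L := \bigcup_t \supp \theta_t$ is a compact subset of~$U$. For~$x \in L$ and~$y \notin U$, the Lagrangian and its first two jet derivatives vanish at~$(x,y)$. We set~$d\rho_t := \theta_t \,d\rho$ and~$\eta_{[t,t']} := \eta_{t'}-\eta_t$. We call
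\[ W := \{ x \in U \:|\: \eta_{\tmin}(x)=0 \text{ and } \eta_{\tmax}(x)=1 \} \subset L \]
the {\em core}. The surface layer integral
\[ I^t(\u,\v) := \int_U d\rho(x)\, \eta_t(x) \int_U d\rho(y)\, \big(1-\eta_t(y)\big) \big(\nabla_{1,\u}-\nabla_{2,\u}\big) \big(\nabla_{1,\v}+\nabla_{2,\v}\big) \L(x,y) \]
has a symmetric part~$(\u,\v)^t$. Exchanging~$x$ and~$y$ in one summand, we can write it as
\beq \label{energy}
(\u,\v)^t = \int_U d\rho(x) \int_U d\rho(y)\, \big( \eta_t(x)-\eta_t(y) \big)\, \nabla_{1,\u} \nabla_{1,\v} \L(x,y) \:.
\eeq
For~$\u=(a,u)$ we put
\[ \Delta_2[\u,\u](x) := \frac{1}{2} \int_M \big(\nabla_{1,\u}+\nabla_{2,\u}\big)^2 \L(x,y)\, d\rho(y) - \frac{\s}{2}\, a(x)^2 \:. \]
The energy identity~\cite[Lemma~3.2]{DF} reads
\beq \label{enid}
\frac{d}{dt} (\u,\u)^t = \int_U \Big( 2 \la \u, \Delta \u \ra_x - 2 \Delta_2[\u,\u] + \s\, a^2 \Big) d\rho_t \:.
\eeq
The set~$L$ is a {\em lens-shaped region} if the {\em hyperbolicity condition}
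\beq \label{hyp}
\int_U \Big( \|\u\|_x^2 + \big| \Delta_2[\u,\u] \big| \Big) d\rho_t \leq C^2\, (\u,\u)^t \qquad \text{for all } \u \in \J,\; t \in I
\eeq
holds~\cite[Definition~3.3]{DF}. The alternative condition offered in~\cite{DF} is dealt with in Proposition~\ref{prpalt}.

Let~$\J_L$ consist of all~$\u \in \J$ with~$(1-\eta_\tmax)\u=0$ on~$U$ and~$I^\tmax(\u,.)=0$. As~$(.,.)^\tmax$ is positive semi-definite, these jets satisfy~$(\u,.)^\tmax=0$. If~$K$ is compact and~$N(K) \subset W$, then every test jet which vanishes on~$U \setminus K$ lies in~$\J_L$. Moreover, for such~$K$ we see from~\eqref{energy} that
\beq \label{rim}
(\u,\u)^\tmax \leq c\, \|\u\|_{U \setminus K}^2 \qquad \text{for all } \u \in \J \:.
\eeq
For~$\w \in L^2(W)$, a {\em weak solution in~$L$} is a jet~$\v \in L^2(L)$ which satisfies~\eqref{weak} for all~$\u \in \J_L$.

An {\em exhaustion} is a sequence of lens-shaped regions with~$L_1 \subset U_1 \subset L_2 \subset \cdots$ such that every compact set lies in the cores~$W_n$ for large~$n$. Referring to the cores ensures that every test jet lies in~$\J_{L_n}$ for large~$n$, as the proof of~\cite[Theorem~4.9]{DF} requires. Space-time is {\em compactly hyperbolic} if it has an exhaustion. A global weak solution for~$\w \in L^2_0$ is {\em retarded} if, for some exhaustion, it is the limit in~$L^2_\loc$ of weak solutions in the regions~$L_n$ (see~\cite[Definition~4.6]{DF}).

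We call an exhaustion {\em nested} if the following holds for all~$m>n$:
\bitem
\item[(N1)] For~$\u \in \J_{L_n}$, the jet~$\chi_{U_n} \u$ agrees on~$U_m$ with a jet in~$\J_{L_m}$.
\item[(N2)] Weak solutions in~$L_m$ for~$\w \in L^2(W_n)$ restrict to weak solutions in~$L_n$.
\eitem
These properties correspond to~\cite[Definition~3.19~(ii) and Proposition~3.20]{DF}. In~\cite[Section~4.3]{DF} they are taken to hold for every exhaustion. We shall say explicitly where we need them.

Finally, let~$K$ be compact. Its {\em Cauchy separated future}~$F(K)$ consists of all points which have a neighborhood~$V$ with the following property: in some exhaustion, for all large~$n$, one of the functions~$\eta_t$ of~$L_n$ equals one on~$K$ and zero on~$V$ (see~\cite[Definition~4.12]{DF}). The set~$F(K)$ is open and disjoint from~$K$. If space-time is compactly hyperbolic, then~$F(\varnothing)=M$.

\section{Rigidity of the Hyperbolicity Conditions} \label{secrigid}
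\subsection{Energy Estimates}
The following estimate is a variant of~\cite[Proposition~3.5]{DF}. The point is that it also holds for the integral part~$\K$ alone.

\begin{Lemma} \label{lemmaenergy}
Let~$L$ be a lens-shaped region, and let~$D$ be either~$\Delta$ or~$\K$. There is~$\Gamma>0$ such that for all~$\u \in \J$ and~$t \in I$,
\[ \int_U \eta_{[t,\tmax]}\, \|\u\|_x^2\, d\rho \leq \Gamma^2 \Big( (\u,\u)^\tmax + \int_U \eta_{[t,\tmax]}\, \|D\u\|_x^2\, d\rho \Big) . \]
In particular, $\|\u\|_W \leq \Gamma\, \|D\u\|_L$ whenever~$(\u,\u)^\tmax=0$.
\end{Lemma}
\begin{proof}
Set~$E(t) := (\u,\u)^t$. Since~$h$ is bounded on~$L$, \eqref{enid} and~\eqref{hyp} give
\beq \label{Eprime}
|E'(t)| \leq c\, E(t) + 2 \int_U \big| \la \u, D\u \ra_x \big|\, d\rho_t \leq c' E(t) + \int_U \|D\u\|_x^2\, d\rho_t \:.
\eeq
By Gr\"onwall's inequality, for all~$t' \in [t,\tmax]$,
\[ E(t') \leq e^{c' |I|} \Big( E(\tmax) + \int_U \eta_{[t,\tmax]}\, \|D\u\|_x^2\, d\rho \Big) . \]
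We integrate over~$t'$ and apply~\eqref{hyp} once more.
\end{proof}

\subsection{The Test Jets in a Lens-Shaped Region}
\begin{Thm} {\bf (rigidity)} \label{thmrigid}
Let~$L$ be a lens-shaped region inside~$U$ with core~$W$.
\bitem
\item[\rm (i)] Let the Lagrangian be of Hilbert-Schmidt type, and let~$K$ be compact with~$N(K) \subset W$. Then the restrictions to~$U$ of the test jets which vanish on~$U \setminus K$ form a finite-dimensional space.
\item[\rm (ii)] If~$\u \in \J_L$ is non-zero at only finitely many points of~$L$, then~$\eta_{[\tmin,\tmax]}\, \u = 0$.
\eitem
\end{Thm}
\begin{proof}
(i) The jets in question lie in~$\J_L$. On~$L$, the jet~$\K \u$ depends only on~$\chi_U \u = \chi_K \u$. Hence Lemma~\ref{lemmaenergy} gives
\[ \|\chi_K \u\| \leq \Gamma\, \|\chi_L \K (\chi_K \u)\| \:. \]
A subspace on which a compact operator is bounded from below is finite-dimensional.

(ii) The function~$\la \u, \Delta \u \ra_x$ vanishes wherever~$\u$ does. Therefore, there is a constant~$c_\u$ with~$|\la \u, \Delta \u \ra_x| \leq c_\u \|\u\|_x^2$ on~$L$. The first inequality in~\eqref{Eprime} and~\eqref{hyp} yield~$|E'| \leq c'' E$. As~$E(\tmax)=0$, the function~$E$ vanishes identically. Integrating~\eqref{hyp} over~$I$ gives the claim.
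\end{proof}

Part~(ii) applies to every jet in~$\J_L$ if~$M$ is discrete. Then~$\v=0$ is a weak solution in~$L$ for every inhomogeneity. Globally, we obtain the following.

\begin{Corollary} \label{corrigid}
Let space-time be compactly hyperbolic.
\bitem
\item[\rm (i)] If~$M$ is discrete, then~$\J=\{0\}$.
\item[\rm (ii)] If the Lagrangian is of Hilbert-Schmidt type, then the test jets supported in a given compact set form a finite-dimensional space. If in addition~$\J$ is closed under multiplication by smooth functions, then~$\J=\{0\}$.
\eitem
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{thmrigid} in a region whose core contains~$N(K)$, where~$K$ contains the supports under consideration. This proves all but the last statement. If the smooth multiples of~$\u$ span a finite-dimensional space, then~$\u$ is non-zero at only finitely many points. Hence Theorem~\ref{thmrigid}~(ii) applies.
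\end{proof}

The alternative hyperbolicity condition~\cite[Definition~3.7]{DF} is even more restrictive. It includes the inequality~\eqref{alt} below.

\begin{Prp} \label{prpalt}
Let~$(\eta_t)$ be a local foliation and~$\underline{t} \in I$, and write~$\xi_t := \eta_{[\tmin,t]}$. Suppose that a test jet~$\u$ satisfies~$\xi_{\underline{t}}\, \u=0$ and
\beq \label{alt}
\int_U \xi_t\, \|\u\|_x^2\, d\rho \leq C^2\, \big\la \xi_t \u, \Delta(\xi_t \u) \big\ra \qquad \text{for all } t \in [\underline{t}, \tmax] \:.
\eeq
Then~$\xi_\tmax \u=0$.
\end{Prp}
\begin{proof}
Let~$t_* \geq \underline{t}$ be the largest time with~$\xi_{t_*} \u=0$, and suppose that~$t_*<\tmax$. For~$t>t_*$ we have~$\xi_t \leq c\,(t-t_*)$ wherever~$\u \neq 0$. Since~$\Delta$ is bounded on~$L^2(L)$, the right side of~\eqref{alt} is at most~$c'(t-t_*)$ times the left side, which is positive. This is impossible for~$t$ close to~$t_*$.
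\end{proof}
Thus, under the alternative condition, all jets with zero initial data are trivial. After reversing time, the same is true for the jets used for testing. We therefore work only with~\eqref{hyp}.

\section{Global Solutions without Shielding} \label{secglobal}
\subsection{A Necessary and Sufficient Condition}
Let~$\hat{\J} \supset \J$ be the space of all jets in~$L^2_0$ which annihilate~$\J^\perp$.

\begin{Thm} \label{thmconvex}
In a compactly hyperbolic space-time, the following are equivalent:
\bitem
\item[\rm (i)] Every~$\w \in L^2_\loc$ has a global weak solution.
\item[\rm (ii)] For every compact~$K$ there is a compact~$K'$ which contains the supports of all~$\f \in \hat{\J}$ with~$\supp \Delta \f \subset K$.
\eitem
\end{Thm}
\begin{proof}
A continuous linear map between Fr\'echet spaces is surjective if and only if the preimages of bounded sets under its transpose are bounded~\cite[Theorem~26.1]{MV}. Statement~(i) means that~$\Delta : L^2_\loc \to L^2_\loc/\J^\perp$ is surjective. The transpose of this map is~$\Delta : \hat{\J} \to L^2_0$. A subset of either dual space is bounded if and only if its elements have a common compact support and bounded $L^2$-norms. Hence~(i) implies~(ii).

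For the converse, it remains to show that~$\|\f\| \leq \Gamma \|\Delta \f\|$ for all~$\f \in \hat{\J}$ supported in~$K'$. Such a jet is an $L^2(M)$-limit of test jets~$\u_j$. Choose a lens-shaped region with~$N(K') \subset W$. Then~$(\u_j,\u_j)^\tmax \to 0$ by~\eqref{rim}, and we can pass to the limit in Lemma~\ref{lemmaenergy}.
\end{proof}

\subsection{Test Spaces of Finite Bandwidth}
This subsection uses no hyperbolicity.

\begin{Def}
The space~$\J$ has {\bf finite bandwidth} if~$\chi_K \J$ is finite-dimensional for every compact~$K$.
\end{Def} \noindent
In this case~$\chi_K \Delta \J$ is finite-dimensional as well. The condition holds if~$M$ is discrete. It also holds if~$\J$ is spanned by jets whose supports form a locally finite family. Test spaces of this kind serve in~\cite[Section~3.10]{DF} to illustrate the failure of exact shielding.

\begin{Lemma} \label{lemmarep}
Let~$X \subset L^2_0$ be a subspace such that~$X \cap L^2(K)$ is finite-dimensional for every compact~$K$. Then every linear functional~$\lambda$ on~$X$ has the form~$\la .,\v \ra$ with~$\v \in L^2_\loc$. The jet~$\v$ can be chosen to depend linearly on~$\lambda$, such that its restriction to a compact set involves only finitely many values of~$\lambda$.
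\end{Lemma}
\begin{proof}
Exhaust~$M$ by compact sets~$\varnothing=K_0 \subset K_1 \subset \cdots$, each contained in the interior of the next, and set~$X_n := X \cap L^2(K_n)$. Suppose that~$\v$ has been defined on~$K_{n-1}$ and represents~$\lambda$ on~$X_{n-1}$. The functional~$\lambda - \la ., \chi_{K_{n-1}} \v \ra$ on~$X_n$ vanishes on~$X_{n-1}$, which is the kernel of the restriction to~$K_n \setminus K_{n-1}$. It thus defines a functional on the finite-dimensional space of these restrictions. We take its Riesz representative as the definition of~$\v$ on~$K_n \setminus K_{n-1}$.
\end{proof}

For a measurable set~$P \subset M$ we put
\[ \Nul(P) := \{ \u \in \J \:|\: \Delta \u = 0 \text{ almost everywhere outside } P \} \:. \]
The elements of~$\Nul(\varnothing)$ are called {\em zero modes}.

\begin{Thm} \label{thmcriterion}
Let~$P \subset M$ be measurable. Assume that~$\J$ has finite bandwidth, or else that~$P$ is compact and~$\Nul(K)$ is finite-dimensional for every compact~$K$. Then~$\w \in L^2_\loc$ has a global weak solution which vanishes on~$P$ if and only if~$\w$ is orthogonal to~$\Nul(P)$. The solution can be chosen to depend linearly and continuously on~$\w$.
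\end{Thm}
\begin{proof}
Necessity is clear from~\eqref{weak}. Conversely, the orthogonality means that
\[ \lambda\big( \chi_{M \setminus P}\, \Delta \u \big) := \la \u, \w \ra \]
is a well-defined functional on~$X := \chi_{M \setminus P}\, \Delta \J$. The space~$X \cap L^2(K)$ is contained in~$\chi_{K \setminus P}\, \Delta \J$, and it is the image of~$\Nul(K \cup P)$. So it is finite-dimensional under either assumption. If~$\v$ represents~$\lambda$ as in Lemma~\ref{lemmarep}, then~$\chi_{M \setminus P}\, \v$ is the desired solution.
\end{proof}

\subsection{Constructing Global Retarded Weak Solutions}
\begin{Def} \label{deflocalize}
The test jets {\bf can be cut off} if for every compact~$K$ there is a compact~$K'$ such that every test jet agrees on~$K$ with a test jet supported in~$K'$.

Space-time is {\bf future localizable} if for every compact~$K$ there is an exhaustion with the following property. For each~$n$, every test jet is the sum of a jet in~$\J_{L_n}$ and a test jet which vanishes on~$U_n \setminus F(K)$.
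\end{Def} \noindent
If~$\L(x,x)>0$ on~$M$, then the second property follows from the property of the same name in~\cite[Definition~4.15]{DF}. Indeed, in the notation used there, take the decomposition~$\u = \check{\pi}_n \u + (1-\check{\pi}_n) \u$. Setting~$y=x$ in that definition shows that the second summand vanishes on~$U_n \setminus F(K)$. Future localizability is one of the conditions for global hyperbolicity in~\cite[Definition~4.20]{DF}.

\begin{Lemma} \label{lemmasep}
Let~$K$ be compact. Then every~$\u \in \Nul(K)$ vanishes on~$F(K)$. In particular, a compactly hyperbolic space-time has no zero modes other than~$0$.
\end{Lemma}
\begin{proof}
Let~$V$ and the exhaustion be as in the definition of~$F(K)$. Take~$n$ so large that~$N(\supp \u) \subset W_n$, and choose~$t$ with~$\eta_t|_K=1$ and~$\eta_t|_V=0$. Then~$\eta_{[t,\tmax]}$ vanishes on~$K$ and equals one on~$V \cap \supp \u$. Now apply Lemma~\ref{lemmaenergy} with~$D=\Delta$.
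\end{proof}

\begin{Prp} \label{prpfinite}
Let space-time be compactly hyperbolic and the Lagrangian of Hilbert-Schmidt type.
\bitem
\item[\rm (i)] If the test jets can be cut off, then~$\J$ has finite bandwidth.
\item[\rm (ii)] If space-time is future localizable, then~$\Nul(K)$ is finite-dimensional for every compact~$K$.
\item[\rm (iii)] If moreover the exhaustions in Definition~\ref{deflocalize} are nested, then~$\J$ has finite bandwidth.
\eitem
\end{Prp}
\begin{proof}
Part~(i) is immediate from Corollary~\ref{corrigid}~(ii). For the other parts, fix~$K$ and take the corresponding exhaustion. Choose~$n$ with~$N(K) \subset W_n$, and then~$m>n$ with~$N(\overline{U_n}) \subset W_m$.

(ii) Let~$\u \in \Nul(K)$. In any region~$L_j$, decompose~$\u=\u'+\u''$ as in Definition~\ref{deflocalize}. Then~$(\u,\u')^\tmax=0$ because~$\u' \in \J_{L_j}$. By Lemma~\ref{lemmasep}, at every point of~$U_j$ one of the jets~$\u$ and~$\u''$ vanishes. So~\eqref{energy} gives~$(\u,\u'')^\tmax=0$. Hence~$(\u,\u)^\tmax=0$ in every~$L_j$.

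We now apply Lemma~\ref{lemmaenergy} twice, in~$L_m$ with~$D=\Delta$ and in~$L_n$ with~$D=\K$. This gives
\[ \|\u\|_{W_m} \leq \Gamma_m \|\Delta \u\|_K \leq c\, \|\u\|_{W_n} \leq c\, \Gamma_n\, \big\| \chi_{L_n} \K (\chi_{W_m} \u) \big\| \:. \]
As the operator on the right is compact, $\chi_{W_m} \Nul(K)$ is finite-dimensional. If~$\u \in \Nul(K)$ vanishes on~$W_m$, then~$\Delta \u=0$, and so~$\u=0$ by Lemma~\ref{lemmasep}. Thus~$\Nul(K)$ is finite-dimensional.

(iii) Since~$K \cap F(K)=\varnothing$, every test jet agrees on~$K$ with some~$\u' \in \J_{L_n}$. By~(N1), it then agrees on~$K$ with a test jet which vanishes on~$U_m \setminus \overline{U_n}$. The claim follows from Theorem~\ref{thmrigid}~(i), applied in~$L_m$.
\end{proof}

We can now prove the main existence result.

\begin{Thm} {\bf (existence without shielding)} \label{thmmain}
Let space-time be compactly hyperbolic and the Lagrangian of Hilbert-Schmidt type. Assume that the test jets can be cut off or that space-time is future localizable.
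\bitem
\item[\rm (i)] Every~$\w \in L^2_\loc$ has a global weak solution.
\item[\rm (ii)] If~$K$ is compact and~$\w \in L^2_\loc$ vanishes outside~$F(K)$, then there is a global weak solution which vanishes on~$K$.
\item[\rm (iii)] Suppose that there is a nested exhaustion (in the case of cutoffs), or that the exhaustions in Definition~\ref{deflocalize} are nested (in the future localizable case). Then every~$\w \in L^2_0$ has a global retarded weak solution.
\eitem
In~{\rm (i)} and~{\rm (ii)} the solution can be chosen to depend linearly and continuously on~$\w$.
\end{Thm}
\begin{proof}
In~(ii), the jet~$\w$ is orthogonal to~$\Nul(K)$ by Lemma~\ref{lemmasep}. By Proposition~\ref{prpfinite} we may apply Theorem~\ref{thmcriterion} with~$P=K$. Part~(i) is the case~$K=\varnothing$.

In~(iii), $\J$ has finite bandwidth by Proposition~\ref{prpfinite}. Take a nested exhaustion, and discard finitely many regions such that~$\supp \w \subset W_n$ for all~$n$. Let~$\mathcal{A}_n \subset L^2(L_n)$ be the affine space of weak solutions in~$L_n$. It is non-empty by the Riesz theorem, because Lemma~\ref{lemmaenergy} gives
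\[ |\la \u,\w \ra| \leq \Gamma_n\, \|\w\|\, \|\Delta \u\|_{L_n} \qquad \text{for all } \u \in \J_{L_n} \:. \]

By~(N2), the restrictions~$\mathcal{A}_m|_{L_n}$ with~$m \geq n$ form a decreasing sequence of non-empty affine subspaces of~$\mathcal{A}_n$. Each of them is invariant under translation by the orthogonal complement of~$\chi_{L_n} \Delta \J$ in~$L^2(L_n)$. This complement has finite codimension. Hence the sequence becomes constant, with value~$\mathcal{A}_n^\infty$ say.

For large~$m$, both~$\mathcal{A}^\infty_n$ and~$\mathcal{A}^\infty_{n+1}$ are restrictions of~$\mathcal{A}_m$. So the restriction map takes~$\mathcal{A}^\infty_{n+1}$ onto~$\mathcal{A}^\infty_n$. Inductively we find~$\v \in L^2_\loc$ with~$\chi_{L_n} \v \in \mathcal{A}_n$ for all~$n$. Every test jet lies in~$\J_{L_n}$ for large~$n$, so~$\v$ is a global weak solution. It is retarded because~$\chi_{L_n} \v \to \v$.
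\end{proof}

Part~(iii) is the conclusion of~\cite[Theorem~4.9]{DF}, and part~(ii) corresponds to~\cite[Theorem~4.13]{DF}. The local solutions~$\chi_{L_n} \v$ need not be those of minimal norm. This is why no estimate of their differences is required.

\subsection{A Compactly Hyperbolic Space-Time without Global Solutions}
The next result shows that the localization assumption in Theorem~\ref{thmmain} cannot be omitted.

\begin{Thm} \label{thmcounter}
There are a smooth Lagrangian satisfying~{\rm (A1)} and~{\rm (A2)}, a minimizer~$\rho$ and a test space~$\J$ such that space-time has a nested exhaustion, but some smooth, compactly supported~$\w$ has no global weak solution.
\end{Thm}
\begin{proof}
{\em The minimizer.} Let~$\F = \N_0 \times \R^3$, with coordinates~$(k,s,r,p)$ and the Euclidean metric. Let~$\rho$ be the measure~$ds\, dr$ on the union of the sets
\[ M_k := \{k\} \times [-2,2] \times [0,1] \times \{0\} \:. \]
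We choose smooth, compactly supported functions on~$\R$ as follows. The function~$\phi$ is even, positive on~$(-1,1)$ and zero elsewhere. The function~$\zeta \geq 0$ is supported in~$(-1,1)$ and satisfies~$\int \zeta \phi=1$. The function~$g$ equals~$\zeta(s)-s$ on~$[-2,2]$, so that~$\int g \phi=1$. The functions~$\beta_n$, $n \geq 1$, have disjoint supports in~$(0,1)$ and satisfy~$\int \beta_n^2=1$. With~$\mu_n^{-1} := \int \phi^2 \int \beta_n^4$, we set
\begin{gather*}
\Phi_n := \varepsilon_n\, g(s)\, \beta_n(r) \sin p \:, \qquad
\Psi_n := \varepsilon_n\, \beta_n(r)^2 \Big( 2s\, \phi(s) + \frac{\mu_n}{2} \sin^2 p \Big) , \\
\Psi := \delta\, \Big( \frac{1}{2} \sin^2 p - \zeta'(s) \Big) .
\end{gather*}
The Lagrangian is zero for points in different components of~$\F$. For points in the same component we put
\[ \L(x,y) := \begin{cases} 1 + \sum_n \big( \Phi_n(x)\, \Phi_n(y) + \Psi_n(x)\, \Psi_n(y) \big) & \text{if } k=0 \\ 1 + \Psi(x)\, \Psi(y) & \text{if } k \geq 1 \:. \end{cases} \]
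We take~$\delta>0$ so small, and~$\varepsilon_n>0$ so small and rapidly decreasing, that~$\L \geq 0$ and that this series as well as~$\sum_n \varepsilon_n \beta_n$ converge with all derivatives. Then~(A1) and~(A2) hold with~$\Rel=\bigcup_k M_k \times M_k$.

The functions~$\Phi_n$, $\Psi_n$ and~$\Psi$ have integral zero over~$M_k$. Hence~$\ell \equiv 0$ on~$\F$ for~$\s=4$. If we add to~$\rho$ a finite signed measure~$\nu$ of total mass zero, the action therefore changes by~$\iint \L\, d\nu\, d\nu$. This is a sum of squares, so~$\rho$ is a minimizer.

{\em The test space.} Let~$\J^{\rm test}$ consist of all smooth jets. Let~$\J$ be the span of the jets~$\u_n=(0,\psi_n \partial_p)$, $n \geq 1$, where
\[ \psi_n := \phi(s)\, \beta_n(r) \text{ on } M_0 \:, \qquad \psi_n := \zeta(s)\, \beta_n(r) \text{ on } M_1 \cup \cdots \cup M_n \:, \]
and~$\psi_n=0$ elsewhere. For a finite sum~$\u=\sum a_n \u_n$, set~$b_k := \delta^2 \big( \int \zeta^2 \big) \sum_{n \geq k} a_n^2$. Since~$\ell \equiv 0$, we have~$h=0$, and only the~$\Phi_n$ contribute to~$\K \u$. Thus
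\beq \label{Deltaex}
\Delta \u = \Big(0,\; \sum\nolimits_n \varepsilon_n^2\, a_n\, g\, \beta_n\, \partial_p \Big) \text{ on } M_0 \:, \qquad \Delta \u=0 \text{ elsewhere} \:.
\eeq
In~$\Delta_2[\u,\u]$, the term~$\nabla_{1,\u}^2 \L$ integrates to zero. On~$M_0$, the other two terms contribute~$\sum \varepsilon_n^2 a_n^2 \beta_n^2\, g\phi$ and~$\sum \varepsilon_n^2 a_n^2 \beta_n^2\, s\phi$. We obtain
\beq \label{Delta2ex}
\Delta_2[\u,\u] = \sum\nolimits_n \varepsilon_n^2\, a_n^2\, \beta_n^2\, \zeta \phi \text{ on } M_0 \:, \qquad
\Delta_2[\u,\u] = -\frac{b_k}{2}\, \zeta' \text{ on } M_k,\; k \geq 1 \:.
\eeq

{\em The exhaustion.} Let~$H$ be smooth, with~$H=0$ on~$(-\infty,-1]$, $H=1$ on~$[1,\infty)$ and~$H'>0$ in between. For~$j \geq 1$ we set
\[ L_j := M_0 \cup \cdots \cup M_{j-1} \:, \qquad U_j := L_j \cup M_j \:, \qquad I:=[-3,3] \:, \]
and we define~$\eta_t := H(t-s)$ on~$L_j$ and~$\eta_t := H(-s)$ on~$M_j$. This is a local foliation with core~$L_j$. We introduce
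\begin{gather*}
Q(s) := 2 \int_s^\infty \sigma\, \phi(\sigma)\, d\sigma \:, \\
q(t) := \int H'(t-s)\, Q(s)\, ds \:, \qquad e(t) := \int H'(t-s)\, \zeta(s)\, ds \:.
\end{gather*}
The function~$Q$ is even, positive on~$(-1,1)$ and zero elsewhere. Moreover, $e \geq 0$ and~$e(0)>0$. Evaluating~\eqref{energy} and integrating by parts in~$s$ gives
\beq \label{Eex}
(\u,\u)^t = q(t) \sum_n \varepsilon_n^2\, a_n^2 + e(t) \sum_{k=1}^{j-1} b_k + e(0)\, b_j \;\geq\; c_j\, q(t) \sum_n a_n^2
\eeq
with~$c_j>0$. For the inequality, we use the first term for the finitely many~$n<j$. For~$n \geq j$ we use the last term and the boundedness of~$q$.

For~$\frac{1}{2} \leq |s| \leq 1$ we have
\[ \phi(s)^2 \leq 2 \|\phi'\|_\infty \int_{|s|}^1 \phi \leq 2 \|\phi'\|_\infty\, Q(s) \:. \]
It follows that~$\phi^2$, $\zeta \phi$, $\zeta^2$ and~$|\zeta'|$ are all bounded by a multiple of~$Q$. By~\eqref{Delta2ex}, the left side of~\eqref{hyp} is thus at most~$C_j\, q(t) \sum a_n^2$. Together with~\eqref{Eex}, this shows that~$L_j$ is lens-shaped.

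By~\eqref{Eex}, $(\u,\u)^\tmax=0$ forces~$a_n=0$ for~$n \geq j$. So~$\J_{L_j}$ is spanned by~$\u_1, \ldots, \u_{j-1}$. These jets and their images under~$\Delta$ are supported in~$L_j$. Hence the exhaustion is nested.

{\em The inhomogeneity.} Let~$\w := \chi_{M_0} \sum_n \varepsilon_n \u_n$, which is smooth. If~$\v$ were a global weak solution, then~\eqref{Deltaex} would give
\[ \varepsilon_n \int \phi^2 = \la \u_n, \w \ra = \la \Delta \u_n, \v \ra \leq \varepsilon_n^2\, \|g\|_{L^2(\R)}\, \|\v\|_{M_0} \]
for all~$n$. This is impossible because~$\varepsilon_n \to 0$.
\end{proof}

If one keeps only finitely many of the~$\u_n$, then the assumptions of Theorem~\ref{thmmain} hold with~$\J \neq \{0\}$. In particular, Theorem~\ref{thmrigid}~(i) cannot be improved to a vanishing statement.

\section{Causal Green's Operators without Hyperbolicity} \label{secgreen}
In this section we assume only~(A1), (A2) and that~$\J$ has {\em finite bandwidth}. By Proposition~\ref{prpfinite}, this covers the situation of Theorem~\ref{thmmain}~(iii).

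If all scalar jets are used for testing, finite bandwidth is even necessary. Namely, suppose that~$\J$ contains all smooth, compactly supported scalar jets, that the Lagrangian is of Hilbert-Schmidt type, and that every~$\w \in L^2_0$ has a global weak solution. The uniform boundedness principle and~\eqref{weak} give~$\|\u\| \leq c_K \|\Delta \u\|$ for all test jets supported in a compact set~$K$. For scalar jets we have~$h\u=0$, because~$\rho$ is critical. So the scalar jets supported in~$K$ form a finite-dimensional space, which means that~$M$ is discrete.

\subsection{Cone Structures and Green's Operators}
For a relation~$J \subset M \times M$ and~$A \subset M$ we set
\begin{align*}
J^\vee(A) &:= \{ y \:|\: (x,y) \in J \text{ for some } x \in A \} \:, \\
J^\wedge(A) &:= \{ x \:|\: (x,y) \in J \text{ for some } y \in A \} \:.
\end{align*}
The $n$-fold iterates of these operations are denoted by~$J^\vee_n$ and~$J^\wedge_n$.

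\begin{Def}
A {\bf cone structure} is a closed relation~$J \supset \Rel$ such that~$J^\vee_n(K) \cap J^\wedge_n(K)$ is relatively compact for all~$n$ and all compact~$K$.
\end{Def} \noindent
This is the condition of compact diamonds. Iterates appear because the cones are thickened by the range of the Lagrangian, so that~$J$ need not be transitive.

With the compact sets~$K_n$ from the proof of Lemma~\ref{lemmarep}, we put
\[ A_n^\vee := J^\vee_n(K_n) \:, \qquad A_n^\wedge := J^\wedge_n(K_n) \:. \]
These sets are $\sigma$-compact and increase with~$n$. A jet~$\v \in L^2_\loc$ is {\em past compact} if~$\chi_{A^\wedge_n} \v \in L^2_0$ for every~$n$. It is {\em past and spatially compact} if it vanishes outside some~$A_n^\vee$; this implies that it is past compact. Reversing time gives the corresponding notions for the future. Since~$N(A^\vee_n) \subset A^\vee_{n+1}$ and~$N(A^\wedge_n) \subset A^\wedge_{n+1}$, the operator~$\Delta$ preserves all four classes.

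\begin{Thm} \label{thmgreen}
Let~$J$ be a cone structure, and assume that
\beq \label{ret}
\supp \u \subset J^\wedge(\supp \Delta \u) \qquad \text{for all } \u \in \J \:.
\eeq
Then there is a linear operator~$S^\wedge$ on the past compact jets such that~$S^\wedge \w$ is a global weak solution for~$\w$ which vanishes outside~$J_3^\vee(\supp \w)$. It preserves the class of past and spatially compact jets.

Conversely, if every~$\w \in L^2_0$ has a global weak solution which vanishes outside~$J_n^\vee(\supp \w)$, then~\eqref{ret} holds with~$J^\wedge$ replaced by~$J^\wedge_{n+1}$.
\end{Thm}
\begin{proof}
Choose a locally finite partition of~$M$ into relatively compact Borel sets~$V_i$ with~$\overline{V_i} \times \overline{V_i} \subset \Rel$. Set~$P_i := M \setminus J_2^\vee(\overline{V_i})$. If~$\u \in \Nul(P_i)$, then~$\Delta \u$ vanishes in a neighborhood of~$J^\vee(\overline{V_i})$. By~\eqref{ret}, $\u$ vanishes on~$V_i$. Hence Theorem~\ref{thmcriterion} yields a linear solution operator~$S_i$ on~$L^2(V_i)$ whose values vanish outside~$J_2^\vee(\overline{V_i})$. This set is contained in~$J_3^\vee(\{x\})$ for every~$x \in V_i$. We define
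\[ S^\wedge \w := \sum\nolimits_i S_i \big( \chi_{V_i} \w \big) \:. \]
The $i$-th summand can be non-zero on~$A_n^\wedge$ only if~$V_i \subset A^\wedge_{n+3}$. If~$\w$ is past compact, then~$\chi_{V_i} \w \neq 0$ for only finitely many such~$i$. Every summand is past and spatially compact. So the sum is locally finite and past compact, and it solves~\eqref{weak}. The support statements follow from those for the~$S_i$.

For the converse, let~$\u \in \J$ and~$A := J_n^\wedge(\supp \Delta \u)$. If~$\w \in L^2_0$ is supported outside~$\overline{A}$, then the corresponding solution vanishes on~$\supp \Delta \u$, and thus~$\la \u,\w \ra=0$. Hence~$\supp \u \subset \overline{A} \subset N(A) \subset J^\wedge(A)$.
\end{proof}

We call~$S^\wedge$ the {\em retarded Green's operator} (omitting the minus sign used in~\cite{DF}). In the same way, the condition
\beq \label{adv}
\supp \u \subset J^\vee(\supp \Delta \u) \qquad \text{for all } \u \in \J
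\eeq
gives an {\em advanced Green's operator}~$S^\vee$. By Lemma~\ref{lemmasep}, \eqref{ret} holds in particular if~$M \setminus J^\wedge(K) \subset F(K)$ for all compact~$K$.

\subsection{The Causal Fundamental Solution}
Let~$E_+$ be either the space of past and spatially compact jets, or the space of all past compact jets. Let~$E_-$ be its analog for the future. We denote by~$E^*_\pm$ the image of~$E_\pm$ in~$L^2_\loc/\J^\perp$, and by~$E^0_\pm$ the space of weak solutions of the homogeneous equation in~$E_\pm$.

\begin{Thm} \label{thmexact}
Assume~\eqref{ret} and~\eqref{adv}. Then~$G := S^\wedge - S^\vee$ induces a map, independent of the choices in the construction of~$S^\wedge$ and~$S^\vee$, for which the sequence
\[ 0 \to \frac{E_+ \cap E_-}{E^0_+ \cap E^0_-} \overset{\Delta}{\longrightarrow} E^*_+ \cap E^*_- \overset{G}{\longrightarrow} \frac{E_+ + E_-}{E^0_+ + E^0_-} \overset{\Delta}{\longrightarrow} E^*_+ + E^*_- \to 0 \]
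is exact. In the spatially compact case, $E_+ \cap E_- = L^2_0$. In the other case, $E_+ + E_- = L^2_\loc$. If~$\J^\perp=\{0\}$, then~$E^0_\pm=\{0\}$, so that the Green's operators are unique and no quotients occur.
\end{Thm}
\begin{proof}
By Theorem~\ref{thmgreen}, $\Delta$ induces isomorphisms~$E_\pm/E^0_\pm \to E^*_\pm$. For~$\w \in E^*_+ \cap E^*_-$, we thus have weak solutions~$\v_\pm \in E_\pm$ which are unique modulo~$E^0_\pm$. The class~$G\w$ of~$\v_+-\v_-$ is therefore well-defined.

The first map is clearly injective and the last one surjective. Also, $G \Delta=0$ and~$\Delta G=0$. If~$G\w=0$, then we can change the~$\v_\pm$ by elements of~$E^0_\pm$ such that~$\v_+=\v_-$. This is a weak solution for~$\w$ in~$E_+ \cap E_-$. If~$\v=\v_+-\v_-$ with~$\v_\pm \in E_\pm$ is a homogeneous solution, then~$\Delta \v_+$ and~$\Delta \v_-$ define the same element of~$E_+^* \cap E_-^*$, and~$G$ maps it to the class of~$\v$. This proves exactness.

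In the spatially compact case, $E_+ \cap E_-=L^2_0$ because~$A_n^\vee \cap A_n^\wedge$ is relatively compact. For the other case, set
\[ A := \bigcup\nolimits_n \big( A_n^\vee \setminus A_n^\wedge \big) \:. \]
Both~$A \cap A_m^\wedge$ and~$A_m^\vee \setminus A$ are contained in~$A_m^\vee \cap A_m^\wedge$. So for every~$\v \in L^2_\loc$, the jet~$\chi_A \v$ is past compact and~$\v-\chi_A \v$ is future compact.

Finally, let~$\J^\perp=\{0\}$, $\v \in E^0_+$ and~$\w \in L^2_0$. Then~$\Delta \v=0$, and the jet~$\f := S^\vee \w$ satisfies~$\Delta \f=\w$ and vanishes outside some~$A_n^\wedge$. The jet~$\v' := \chi_{A^\wedge_{n+1}} \v$ has compact support, and~$\Delta \v'=0$ on~$A_n^\wedge$. Hence
\[ \la \v,\w \ra = \la \v', \Delta \f \ra = \la \Delta \v', \f \ra = 0 \:. \]
Thus~$\v=0$. The argument for~$E^0_-$ is the same.
\end{proof}

The first case is an analog of~\cite[Theorem~5.7]{DF}. The second is a sequence for timelike compact inhomogeneities of the kind proposed in~\cite[Remark~5.8]{DF}. It needs no growth condition at spatial infinity. The set~$A$ plays the role of the future of a Cauchy surface.

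\subsection{Periodic Space-Times}
By a {\em proper action} of~$\Z^d$ we mean an action by measure preserving homeomorphisms of~$M$, lifted to pointwise isometries of the jets, with two properties. It leaves~$\Rel$, $\J$ and~$\Delta$ invariant. Moreover, for every compact~$K$, only finitely many translates~$\gamma K$ meet~$K$. Space-time is {\em periodic} if it has a proper action for which the translates of some compact set cover~$M$.

\begin{Thm} \label{thmperiodic}
Let space-time be periodic and without zero modes other than~$0$. Then for every linear form~$\xi$ on~$\R^d$ outside a finite union of hyperplanes, there is an invariant cone structure which satisfies~\eqref{ret} and~\eqref{adv}. Its time direction is~$\xi$, in the following sense. There is a semigroup~$C \subset \Z^d$ with zero, generated by finitely many vectors on which~$\xi>0$, such that for every compact~$K$ the set~$J^\vee(K)$ lies in~$\bigcup_{\kappa \in C} \kappa K'$ for some compact~$K'$.
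\end{Thm}
\begin{proof}
Let~$R=\R[\Z^d]$ be the ring of Laurent polynomials. It acts on~$\J$. Let~$Q$ be a compact set whose translates cover~$M$. The space~$V := \chi_Q \Delta \J$ is finite-dimensional. The map
\[ \Theta : \J \to V \otimes R \:, \qquad \Theta \u := \sum\nolimits_\gamma \chi_Q\, \big( \gamma^{-1} \Delta \u \big) \otimes \gamma \]
is $R$-linear, and it is injective because there are no zero modes. In particular, $\J$ is torsion-free. Over the field of fractions of~$R$, the map~$\Theta$ has a left inverse. Clearing the denominators on a basis of~$V$, we obtain~$0 \neq p \in R$ and an $R$-linear map~$B : V \otimes R \to \J$ with~$B \Theta \u = p\u$. Let~$Q'$ be a compact set which contains the supports of the jets in~$B(V \otimes 1)$. Then
\beq \label{supppu}
\supp (p\u) \subset \bigcup \big\{ \gamma Q' \:\big|\: \gamma Q \cap \supp \Delta \u \neq \varnothing \big\} \:.
\eeq

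Let~$\Sigma \subset \Z^d$ be the finite set of exponents of~$p$, and let~$\xi$ be injective on~$\Sigma$. This excludes finitely many hyperplanes. Let~$C$ be generated by those differences of elements of~$\Sigma$ on which~$\xi>0$. If~$\gamma_- \in \Sigma$ minimizes~$\xi$, then~$p = c\, \gamma_- (1-q)$ with~$c \neq 0$, where all exponents of~$q$ lie in~$C \setminus \{0\}$. Hence
\[ \u = c^{-1} \sum_{k<n} q^k\, \gamma_-^{-1} (p\u) + q^n \u \:. \]
By properness, the last term vanishes on any given compact set for large~$n$. So~$\supp \u$ lies in the union of the translates of~$\gamma_-^{-1} \supp(p\u)$ by~$C$. Likewise, if~$\gamma_+ \in \Sigma$ maximizes~$\xi$, then~$\supp \u$ lies in the union of the translates of~$\gamma_+^{-1} \supp(p\u)$ by~$-C$. We now set
\[ Q'' := N(Q) \cup \gamma_-^{-1} Q' \cup \gamma_+^{-1} Q' \:, \qquad J := \bigcup_{\gamma'-\gamma \in C} \gamma Q'' \times \gamma' Q'' \:. \]
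This relation is closed and contains~$\Rel$. In view of~\eqref{supppu}, it satisfies~\eqref{ret} and~\eqref{adv}.

By induction on~$n$, for every compact~$K$ there is a compact~$K'$ such that
\[ J_n^\vee(K) \subset \bigcup_{\kappa \in C} \kappa K' \qquad \text{and} \qquad J_n^\wedge(K) \subset \bigcup_{\kappa' \in C} (-\kappa') K' \:. \]
If~$\kappa K'$ meets~$(-\kappa') K'$, then~$\kappa+\kappa'$ lies in a fixed finite set. This bounds~$\xi(\kappa)$, leaving only finitely many possibilities for~$\kappa$. Thus~$J$ is a cone structure.
\end{proof}

The absence of zero modes is clearly necessary, so that nothing beyond a necessary condition has to be verified.

\begin{Example} {\em
Let~$a$ and~$b \neq 0$ be even, finitely supported functions on~$\Z^d$ with non-negative Fourier transforms, such that~$a \geq |b|$. For instance, convolution with~$b$ may be the square of the discrete wave operator. On~$\F=\Z^d \times \R$ consider
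\[ \L\big( (n,p),(m,q) \big) := a(n-m) + b(n-m) \sin p\, \sin q \:, \qquad \rho := \sum\nolimits_n \delta_{(n,0)} \:. \]
Then~$\ell \equiv 0$ for~$\s=\sum a$, and~$\L$ is a positive semi-definite kernel. So~$\rho$ is a minimizer. Let~$\J$ consist of all finitely supported jets, including the scalar ones. The operator~$\Delta$ convolves the two components of a jet with~$a$ and~$b$, respectively. Since~$\R[\Z^d]$ is an integral domain, there are no zero modes. Hence Theorems~\ref{thmgreen} and~\ref{thmexact} apply and give unique Green's operators for each cone structure of Theorem~\ref{thmperiodic}. By Corollary~\ref{corrigid}, this space-time is not compactly hyperbolic for any non-zero test space. }
\end{Example}

\subsection{Static Space-Times}
We finally drop all spatial symmetries and allow for zero modes. Space-time is {\em static} if it has a proper action of~$\Z$. We denote the generator, a translation to the future, by~$T$. A jet {\em vanishes in the distant past} if, for every compact~$K$, it vanishes on~$T^{-n}K$ for all large~$n$.

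\begin{Thm} \label{thmstatic}
Let space-time be static, and let~$\w \in L^2_\loc$ vanish in the distant past. There is a global weak solution which vanishes in the distant past if and only if~$\w$ is orthogonal to all zero modes.
\end{Thm}
\begin{proof}
Necessity is clear. For sufficiency, we repeat the proof of Lemma~\ref{lemmarep} over the field~$\R((z))$ of Laurent series with finitely many negative powers. Let~$z$ act on jets as~$T$, and set~$R=\R[z,z^{-1}]$. For~$c \in \R((z))$ and~$\f \in L^2_0$, the series~$c\f$ is locally finite and vanishes in the distant past. If~$\v$ vanishes in the distant past, then
\[ \{\f,\v\} := \sum\nolimits_n \la T^n \f, \v \ra\, z^n \in \R((z)) \:. \]
We have~$\{T\f,\v\}=z^{-1}\{\f,\v\}$, and~$\{\f,c\f'\}=c\,\{\f,\f'\}$ for~$\f' \in L^2_0$. By the orthogonality assumption, $\Lambda(\Delta \u) := \{\u,\w\}$ is well-defined on~$X:=\Delta \J$. It suffices to find~$\v$ with~$\{.,\v\}=\Lambda$ on~$X$.

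Set~$\Omega_m := \bigcup_n T^n K_m$, $X_m := X \cap L^2(\Omega_m)$ and~$Y_m := \chi_{\Omega_m \setminus \Omega_{m-1}} X_m$. The space~$\chi_{K_m} Y_m$ is finite-dimensional, and the map
\[ \f \mapsto \sum\nolimits_n \chi_{K_m} (T^{-n} \f) \otimes z^n \]
embeds the $R$-module~$Y_m$ in~$(\chi_{K_m} Y_m) \otimes R$. Since~$R$ is a principal ideal domain, $Y_m$ has a finite basis~$(\f_a)$. The matrix~$(\{\f_a,\f_b\})$ over~$R$ is non-singular. For otherwise, a non-zero element of~$Y_m$ would be orthogonal to all~$T^n \f_a$, and hence to itself. So this matrix is invertible over~$\R((z))$.

Suppose that~$\v_1, \ldots, \v_{m-1}$ have been chosen such that~$\Lambda-\{.,\v_1+\cdots+\v_{m-1}\}$ vanishes on~$X_{m-1}$. This map then descends from~$X_m$ to~$Y_m$. By the invertibility just shown, it agrees on the~$\f_a$ with~$\{.,\v_m\}$ for some~$\v_m=\sum c_b \f_b$, $c_b \in \R((z))$. Both maps transform in the same way under~$T$, so they agree on all of~$Y_m$. The jet~$\v_m$ vanishes in the distant past and outside~$\Omega_m \setminus \Omega_{m-1}$. Every compact set lies, together with all its translates, in some~$\Omega_m$. Hence~$\v := \sum_m \v_m$ is the desired solution.
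\end{proof}

\section{Discussion and Outlook} \label{secoutlook}
We close by pointing out the limits of our results. The range assumption~(A1) is used throughout. In particular, our rigidity results say nothing about Lagrangians of infinite range. Theorem~\ref{thmconvex} needs no further regularity, but Theorem~\ref{thmmain} does, and we do not know whether it holds for Lagrangians which are not of Hilbert-Schmidt type. For such Lagrangians, or without localization, the shielding condition of~\cite{DF} and the gluing method of~\cite{FK} remain independent sufficient criteria. Nestedness enters only in order to obtain retarded solutions in the sense of~\cite[Definition~4.6]{DF}.

In Section~\ref{secgreen}, the analytic hyperbolicity conditions have been replaced by the support properties~\eqref{ret} and~\eqref{adv}, which cannot be weakened except by enlarging the cones. In periodic space-times we derived these properties for almost every time direction. The resulting cones depend on that direction and may be wider than necessary. It would be interesting to find out when a minimizer singles out one cone structure, and how this structure is related to the causal structure induced by the Lagrangian.

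\end{document}
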